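\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ix}{\mathscr X}
\newcommand{\iy}{\mathscr Y}
\newcommand{\cP}{\mathscr P}
\newcommand{\cR}{\mathscr R}
\newcommand{\cS}{\mathscr S}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{\mathbb I}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\mob}{mob}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title[Natural inertial pairs]{Natural inertial pairs and spectra of finite linear groups}
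\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Edidin, Jarvis and Kimura attached two inertial pairs, and so two inertial products with Chern characters, to each vector bundle on a smooth Deligne--Mumford stack. We study all natural additive rules of this kind. They are exactly the weighted sums of eigenbundles, of their duals and of their ranks, whose weights are functions on $\Q/\Z$ satisfying an age inequality.

We determine the group generated by these weights. It consists of all functions that vanish at $0$, are additive modulo $\Z$, and have bounded discrepancy on cosets of finite subgroups. After adding a multiple of one fixed weight, each such function gives an inertial pair for every bundle on every stack. No countable list of weights generates the others, even with Galois conjugation allowed. The main tool is a bound, independent of the dimension, for the spectrum of a product in a finite linear group.
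\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to find out in how many ways a vector bundle gives rise to an inertial product. An \emph{inertial pair} $(\cR,\cS)$ on a smooth Deligne--Mumford stack $\ix$ determines associative products on $K(I\ix)$ and $A^*(I\ix)$, together with a multiplicative Chern character. The main theorem of Edidin, Jarvis and Kimura \cite[\S4]{EJK16} produces two such pairs from any vector bundle $V$. Their classes $\cS$ have the form
\begin{equation}\label{eq.intro}
\cS_0+\sum_{\alpha\in\Q/\Z}f(\alpha)V_\alpha .
\end{equation}
Here $\cS_0$ belongs to the orbifold pair, the $V_\alpha$ are the eigenbundles of $V$ on $I\ix$, and $f(\alpha)$ is one of the fractional parts $\{\alpha\}$ and $\{-\alpha\}$.

We first consider an arbitrary rule that is additive in $V$, commutes with pullback, and always gives an inertial pair. We prove (Theorem \ref{thm.rules}) that these rules correspond bijectively to triples of \emph{admissible weights} $f$, which are applied to the eigenbundles, to their duals and to their ranks. A weight is admissible if the age that it defines is subadditive on every finite linear group. The smallest admissible weights are the Galois conjugates $\{u\alpha\}$, $u\in\widehat\Z^\times$ (Proposition \ref{prop.small}). The pairs of \cite{EJK16} are the cases $u=\pm1$.

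One might guess that these conjugates generate everything. This is false. Our main result (Theorem \ref{thm.main}) says that a weight $f$ is a difference of admissible weights if and only if, for some constant $c$,
\begin{equation}\label{eq.introdisc}
\sum_{j=0}^{n-1}f\Bigl(\alpha+\frac jn\Bigr)=cn+O(1)\qquad\text{uniformly in $n$ and $\alpha$.}
\end{equation}
More precisely, there is a single integer-valued weight $w$ such that $f+mw$ is admissible as soon as the integer $m$ bounds the error in \eqref{eq.introdisc}. With this weight, \eqref{eq.intro} gives an inertial pair for every bundle on every stack. It follows that no countable set of weights generates the admissible ones, even together with all its Galois conjugates (Corollary \ref{cor.nolist}). Already on $B\bmu_N$, the pairs attached to one line bundle by admissible weights span a lattice of the largest possible rank $N-1$, where those of \cite{EJK16} span rank at most two.

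The difficulty comes from non-Abelian stabilizers of unbounded order. We handle it with a result on matrices (Theorem \ref{thm.spectra}). If $g$ and $h$ generate a finite group, then the spectra of $g\oplus h$ and $gh\oplus1$ differ by a combination of regular polygons whose coefficients have total size $O(\rk((g-1)(h-1)))$. The implied constant is absolute. The proof uses the classification of finite simple groups through one published bound on character ratios. We do not compute the constant. Nor do we give a closed-form test for the admissibility of a single weight: condition \eqref{eq.introdisc} decides it only up to multiples of $w$.

\subsection*{Review of related work}
The orbifold product is due to Chen and Ruan \cite{CR04}, whose work also implies that the age is subadditive. The formula for the obstruction bundle in terms of eigenbundles is from \cite{JKK07,EJK10}. Hepworth \cite{Hep10} described that bundle by its isotypic components, and we use his description in Section \ref{sec.constr}. Kaufmann \cite{Kau10} treated stringy products in terms of cocycles.

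Inertial pairs were introduced in \cite{EJK16}, where the virtual product of \cite{GLSUX07} appears as an example. Their power operations were studied in \cite{EJK17}. Coleman and Edidin \cite{CE16} computed the two products of \cite{EJK16} on toric stacks. We know of no earlier work on the totality of such constructions.

For matrices, the case of a complex reflection $h$ is the subject of the classification of finite hypergeometric groups by Beukers and Heckman \cite{BH89}. Finite linear groups containing elements close to scalars were studied by Koll\'ar and Larsen \cite{KL09} and by Guralnick and Tiep \cite{GT12}. Lemma \ref{lem.primitive} follows their approach.

\section{Background material}

\subsection{Inertial pairs}
We keep the conventions of \cite{EJK16}. A \emph{stack} is a smooth complex Deligne--Mumford stack of finite type with finite stabilizer and the resolution property, and we write it as $\ix=[X/G]$. Its $k$-fold inertia stack $\II^k\ix$ is the disjoint union of the \emph{sectors} $[X^{g_1,\dots,g_k}/Z_G(g_1,\dots,g_k)]$, indexed by conjugacy classes of tuples. The tuple of a nonempty sector generates a finite group. We put $I\ix=\II^1\ix$.

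The maps $e_1,e_2,\mu$ and $i$ send $(g_1,g_2)$ to $g_1$, $g_2$, $g_1g_2$ and $(g_1g_2g_1^{-1},g_1)$. The maps $e_{1,2},e_{2,3},\mu_{12,3},\mu_{1,23}\colon\II^3\ix\to\II^2\ix$ are defined in the same way. The relative tangent class $T_\mu$ and the excess bundles $E_{1,2},E_{2,3}$ of \cite[\S3]{EJK16} depend only on $\ix$.

\begin{df}[\cite{EJK16,EJK17}]\label{df.pair}
An \emph{inertial pair} consists of a vector bundle $\cR$ on $\II^2\ix$ and a non-negative class $\cS\in K(I\ix)_\Q$ such that
\begin{enumerate}
\item $\cR=0$ on the sectors with $g_1=1$ or $g_2=1$;
\item $i^*\cR=\cR$;
\item $e_{1,2}^*\cR+\mu_{12,3}^*\cR+E_{1,2}=e_{2,3}^*\cR+\mu_{1,23}^*\cR+E_{2,3}$ in $K(\II^3\ix)$;
\item $\cR=e_1^*\cS+e_2^*\cS-\mu^*\cS+T_\mu$ in $K(\II^2\ix)_\Q$.
\end{enumerate}
\end{df}

By \cite[\S3]{EJK16}, the formula $x\star y=\mu_*(e_1^*x\cdot e_2^*y\cdot\operatorname{eu}(\cR))$ then makes $K(I\ix)$ and $A^*(I\ix)$ commutative rings, and $\operatorname{Ch}(-)\operatorname{Td}(-\cS)$ is a ring homomorphism $K(I\ix)_\Q\to A^*(I\ix)_\Q$.

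Put $\ee(\alpha)=\exp(2\pi\sqrt{-1}\alpha)$. For a bundle $V$ on $\ix$, let $V_\alpha$ be the bundle on $I\ix$ which on the sector of $g$ is the $\ee(\alpha)$-eigenbundle of $g$. For $f\colon\Q/\Z\to\Q$, set
\[
S^fV=\sum_\alpha f(\alpha)V_\alpha .
\]
The \emph{orbifold pair} $(\cR_0,\cS_0)$ of \cite{JKK07,EJK10} is an inertial pair with $\cS_0=\sum\{\alpha\}(T\ix)_\alpha$.

\subsection{Spectra and weights}
A \emph{finite pair} is a pair $g,h\in GL(W)$ generating a finite group, where $W$ is a finite-dimensional complex vector space. We always take finite groups to act unitarily. In the group ring $\R[\Q/\Z]$, define
\begin{gather*}
\spc(g)=\sum_\alpha\dim\ker(g-\ee(\alpha))\,[\alpha],\\
v(g,h)=\spc(g)+\spc(h)-\spc(gh)-\spc(1).
\end{gather*}
We extend any $f\colon\Q/\Z\to\R$ linearly to the group ring, and write
\[
\partial f(g,h)=f(v(g,h)),\qquad r(h)=\rk(h-1),\qquad r(g,h)=\rk\bigl((g-1)(h-1)\bigr).
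\]

\begin{df}
A \emph{weight} is a function $f\colon\Q/\Z\to\Q$ such that $f(0)=0$ and $f(\alpha)+f(\beta)-f(\alpha+\beta)\in\Z$ for all $\alpha,\beta$. It is \emph{admissible} if $\partial f(g,h)\ge0$ for every finite pair.
\end{df}

For a weight, $f(\spc(g))$ modulo $\Z$ is a homomorphic image of $\det g$, so $\partial f(g,h)$ is an integer. An admissible weight is subadditive. It is therefore non-negative, since $0=f(n\alpha)\le nf(\alpha)$ when $n\alpha=0$.

A \emph{coset} will mean a coset of a finite subgroup of $\Q/\Z$. We identify it with the sum of its elements in the group ring. Single points are cosets.

\begin{df}
The \emph{discrepancy} of $f\colon\Q/\Z\to\R$ and the \emph{coset norm} of $P\in\R[\Q/\Z]$ are
\[
D(f)=\inf_{c\in\R}\sup_{A}\bigl|f(A)-c|A|\bigr|,\qquad
\|P\|=\inf\Bigl\{\sum|c_j| : P=\sum c_jA_j\Bigr\},
\]
where $A$ and the $A_j$ are cosets and the $c_j$ are real.
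\end{df}

Thus \eqref{eq.introdisc} says that $D(f)<\infty$. The coefficients of $v(g,h)$ sum to zero, so in that case
\begin{equation}\label{eq.dual}
|\partial f(g,h)|\le D(f)\,\|v(g,h)\|.
\end{equation}
Let $[k]^*$ and $[k]_*$ denote inverse and direct image under multiplication by $k\ge1$. Checking on cosets gives
\begin{equation}\label{eq.norm}
\|[\alpha]P\|=\|P\|,\qquad\|[k]^*P\|\le\|P\|,\qquad\|[k]_*P\|\le k\|P\|.
\end{equation}
In particular, $\|\spc(g)P\|\le\dim W\cdot\|P\|$.

\section{Inertial pairs associated to weights}

\subsection{The construction}\label{sec.constr}

\begin{prop}\label{prop.constr}
Let $f$ be an admissible weight and $V$ a vector bundle on a stack $\ix$. There is a vector bundle $R^fV$ such that $(\cR_0+R^fV,\ \cS_0+S^fV)$ is an inertial pair.
\end{prop}

\begin{proof}
Let $H\subset G$ be finite. On $X^H$ we have $V=\bigoplus_W W\otimes\Hom_H(W,V)$, where $W$ runs over the irreducible representations of $H$ and the bundles $\Hom_H(W,V)$ are $Z_G(H)$-equivariant. For $g,h\in H$ put
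\[
R(g,h)=\bigoplus_W\Hom_H(W,V)^{\oplus\,\partial f(g|_W,h|_W)}.
\]
The exponents are non-negative integers and are additive in $W$. Hence, if $H\subset H'$, the bundle defined by $H$ restricts on $X^{H'}$ to the one defined by $H'$. The construction also commutes with conjugation. Taking $H=\langle g,h\rangle$ defines $R^fV$ on $\II^2\ix$.

We have $\partial f(g,1)=\partial f(1,h)=0$, $\partial f(ghg^{-1},g)=\partial f(g,h)$, and
\[
\partial f(g_1,g_2)+\partial f(g_1g_2,g_3)=\partial f(g_2,g_3)+\partial f(g_1,g_2g_3).
\]
So $R^fV$ satisfies (1)--(3) of Definition \ref{df.pair} with the excess terms omitted. For (3) one takes $H=\langle g_1,g_2,g_3\rangle$. The component of $S^fV$ at $g$ restricts on $X^H$ to $\sum_Wf(\spc(g|_W))\Hom_H(W,V)$, which gives (4) with $T_\mu$ omitted. Finally $S^fV$ is non-negative. Adding the orbifold pair proves the claim.
\end{proof}

\subsection{The smallest weights}

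\begin{prop}\label{prop.nec}
An admissible weight satisfies $D(f)\le f(1/2)$. In particular, $f=0$ if $f(1/2)=0$.
\end{prop}

\begin{proof}
Define $F(n,\alpha)=\sum_{n\beta=\alpha}f(\beta)$ on the semigroup $\Z_{>0}\times\Q/\Z$. Say that a monomial matrix has type $(n,\alpha)$ if its permutation is an $n$-cycle and its nonzero entries are roots of unity with product $\ee(\alpha)$. Its spectrum is then $[n]^*[\alpha]$.

Let $g$ be a direct sum of matrices of types $x$ and $y$, and let $\tau$ exchange one coordinate from each summand. Then $g\tau$ has type $x+y$. Admissibility for $(g,\tau)$ and $(g\tau,\tau)$ gives
\[
|F(x+y)-F(x)-F(y)|\le f(1/2).
\]
By Hyers' telescoping argument, $\widetilde F(x)=\lim2^{-k}F(2^kx)$ exists, is additive, and is within $f(1/2)$ of $F$. If $N\alpha=0$, then $N\widetilde F(n,\alpha)=\widetilde F(Nn,0)$. Thus $\widetilde F(n,\alpha)=cn$ with $c=\widetilde F(1,0)$.
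\end{proof}

Since $2f(1/2)$ is an integer, the first nonzero case is $f(1/2)=1/2$.

\begin{prop}\label{prop.small}
If $f$ is admissible and $u\in\widehat\Z^\times$, then $\alpha\mapsto f(u\alpha)$ is admissible. The admissible weights with $f(1/2)=1/2$ are exactly the functions $\{u\alpha\}$.
\end{prop}

\begin{proof}
A representation $W$ of a finite group has a Galois conjugate $W^u$ in which each eigenvalue $\ee(\alpha)$ is replaced by $\ee(u\alpha)$. This proves the first claim. The weight $\{\alpha\}$ is admissible by the Chen--Ruan inequality $\operatorname{age}(gh)\le\operatorname{age}(g)+\operatorname{age}(h)$; see \cite[\S2.1]{GT12}.

Conversely, let $f$ be admissible with $f(1/2)=1/2$. A plane rotation is a product of two reflections, so $f(\alpha)+f(-\alpha)\le1$. Suppose that $f$ vanishes at an element of order $n>1$. By subadditivity it vanishes on $\frac1n\Z/\Z$. The permutation matrices $x\in\Sym_{n+4}$ with $f(\spc(x))=0$ form a normal subgroup. It contains an $n$-cycle, hence a double transposition, and this contradicts $f(1/2)\ne0$. So $0<f(\alpha)<1$ for $\alpha\ne0$. Modulo $\Z$, then, $f$ is an injective endomorphism of $\Q/\Z$, that is, a unit of $\widehat\Z$.
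\end{proof}

\subsection{All natural rules}

\begin{df}
An \emph{inertial rule} is a family of group homomorphisms $S\colon K(\ix)\to K(I\ix)_\Q$, one for each stack, with the following two properties. It commutes with pullback along all morphisms. For every vector bundle $V$, the class $\cS_0+S(V)$ belongs to an inertial pair.
\end{df}

\begin{thm}\label{thm.rules}
The inertial rules are exactly the maps
\[
S(V)=S^{f_1}V+(S^{f_{-1}}V)^*+\rk(S^{f_0}V)\,\mathscr O,
\]
where $f_1,f_{-1},f_0$ are admissible weights. The rule determines the three weights.
\end{thm}

\begin{proof}
These maps commute with pullback. The identities in the proof of Proposition \ref{prop.constr} are preserved by sums, duals and ranks, so the maps are inertial rules. Now let $S$ be any inertial rule.

\emph{Step 1: weighted projective stacks.} Let $\cP_{n,m}=[(\mathbb A^m\smallsetminus0)/\mathbb G_m]$, with all weights equal to $n$, and let $t$ be the line bundle of weight one. Then $K(\cP_{n,m})=\Z[t]/(t^n-1)^m$. The inertia stack has one copy of $\cP_{n,m}$ for each $\alpha\in\frac1n\Z/\Z$, and $\cS_0=0$, $T_\mu=0$. For $n\mid n'$ and $m\le m'$, raising coordinates to the power $n'/n$ and appending zeros gives a map $\cP_{n,m}\to\cP_{n',m'}$ that preserves $t$. The components of $S(t)$ therefore define elements
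\[
P_\alpha\in\varprojlim\Q[t]/(t^n-1)^m .
\]
By (1) and (4) of Definition \ref{df.pair}, $P_0=0$, and $R=P_\alpha+P_\beta-P_{\alpha+\beta}$ is at each level the class of a vector bundle, of some fixed rank $s$. In particular $R\in\varprojlim\Z[t]/(t^n-1)^m$. By a theorem of Habiro \cite[\S5]{Hab04}, Taylor expansion embeds this ring in $\Z[[t-1]]$.

On $\cP_{n,1}=B\bmu_n$, the class $R$ is a sum of $s$ characters. By compactness there are $k_1,\dots,k_s\in\widehat\Z$ with $R\equiv\sum t^{k_i}$ modulo $t^n-1$ for all $n$. Let $k_{i,p}\in\Z_p$ be the component of $k_i$ at a prime $p$. In $\Z_p[[t-1]]$, the Taylor series of $R$ is congruent to $\sum t^{k_{i,p}}$ modulo $(t^{p^j}-1,(t-1)^m)$ for all $j$ and $m$, so the two are equal.

Applying $(t\,d/dt)^j$ at $t=1$ shows that each power sum $\sum_ik_{i,p}^j$ is an integer independent of $p$. Hence $\prod_i(x-k_{i,p})$ is a single rational polynomial that splits over every $\Z_p$. By Chebotarev's theorem its roots are integers $l_i$, and by Habiro's theorem $R=\sum t^{l_i}$. If $n\alpha=0$, then
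\[
nP_\alpha=\sum_{j=0}^{n-1}(P_{j\alpha}+P_\alpha-P_{(j+1)\alpha}).
\]
So each $P_\alpha$ is a Laurent polynomial $\sum_kf_k(\alpha)t^k$, and the $f_k$ are weights determined by $S$.

\emph{Step 2: arbitrary stacks.} We claim that
\begin{equation}\label{eq.adams}
S(V)=\sum_{\alpha,k}f_k(\alpha)\,\psi^k(V_\alpha),
\end{equation}
where the $\psi^k$ are the Adams operations. Suppose $\iy=[Y/Z]$ and that $g\in Z$ is central and acts trivially on $Y$. Then the sector of $g$ in $I\iy$ is a copy of $\iy$, and we write $S_g$ for that component of $S$. Each sector of $I\ix$ is such a stack $\iy$. By naturality, the component of $S(V)$ on it is $S_g(V|_\iy)=\sum S_g(V_\alpha)$. The element $g$ acts trivially on the flag bundles of the $V_\alpha$. By the splitting principle it is thus enough to show that $S_g(L)=P_\alpha(L)$ when $g$ acts on a line bundle $L$ by $\ee(\alpha)$.

Choose $n$ divisible by the orders of all stabilizers. Then $L^n$ descends to the coarse space, so it is generically trivial on every integral closed substack. Multiplication by $1-L^{-n}$ therefore lowers the dimension of support, and $(1-L^{-n})^m=0$ for large $m$. Let $\iy'$ be the complement of the zero section in $(L^n)^{\oplus m}$. By homotopy invariance and localization,
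\[
K(\iy')=K(\iy)/(1-L^{-n})^m=K(\iy).
\]
The tautological map $\iy'\to\cP_{n,m}$ pulls $t$ back to $L$ and sends $g$ to $\ee(\alpha)$. This proves \eqref{eq.adams}.

\emph{Step 3: positivity.} Let $W$ be a representation of a finite group $H$. Take $V=t\otimes W$ on $B(\bmu_M\times H)$, where $M$ is even and large enough to separate the finitely many exponents $k$ that occur below. On the sector of $(g,h)\in H^2$, the bundle $\cR$ restricts to $\bmu_M$ as $\sum_k\partial f_k(g,h)t^k$. So every $f_k$ is admissible.

On the sector of $(-1,-1)\in\bmu_M^2$ we have $\cR=\sum_k2f_k(1/2)\,t^k\otimes\psi^kW$. So each $2f_k(1/2)\psi^kW$ is a true representation of $H$. Given $|k|\ge2$, let $W$ be the permutation representation of $\Sym_n$ with $n=2|k|+1$. The character of $\psi^kW$ equals $n$ on a $|k|$-cycle and $0$ on an $n$-cycle. If $f_k(1/2)\ne0$, the kernel of our representation is a nontrivial normal subgroup not containing $\Alt_n$, which is impossible. By Proposition \ref{prop.nec}, $f_k=0$. Since $\psi^{-1}$ is duality and $\psi^0$ is rank, \eqref{eq.adams} is the stated formula.
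\end{proof}

\section{Spectra in finite linear groups}

\subsection{The spectral bound}
In this section we prove the following theorem. All implied constants are absolute.

\begin{thm}\label{thm.spectra}
There is a constant $C$ such that $\|v(g,h)\|\le C\,r(g,h)$ for every finite pair $g,h$, in every dimension.
\end{thm}

The hard case is that of a primitive group, with $r(g,h)$ small compared to the dimension. We will see that the group is then built from symmetric groups, so we treat those first. We refer to \cite{JK81} for their representations.

\subsection{Symmetric groups}
We need two facts about an irreducible character $\chi$ of $\Sym_n$ of degree $d$. If $n\ge9$ and $1<d<n(n-3)/2$, then $\chi$ is the standard character or its product with the sign \cite{Ras77}. If $n=is$ and $x$ has $i$ cycles of length $s$, then by \cite{FL97} and Stirling's formula,
\begin{equation}\label{eq.FL}
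|\chi(x)|\le i!\,s^i\,(n!)^{-1/s}d^{1/s}\le3\sqrt i\,d^{1/s}.
\end{equation}
We write $\mob$ for the M\"obius function.

\begin{lm}\label{lem.cycle}
In an irreducible representation of $\Sym_n$ of dimension $d>1$, an $n$-cycle $c$ satisfies $\|\spc(c)\|=O(d/n)$.
\end{lm}

\begin{proof}
For $n<9$ use $\|\spc(c)\|\le d$. In the standard representation and its sign twist, $\spc(c)$ is a coset minus a point. So we may assume $d\ge n^2/3$.

The character is rational, so $\spc(c)=\sum_{j\mid n}a_j[j]^*[0]$, and M\"obius inversion gives $ja_j=\sum_{i\mid j}\mob(j/i)\chi(c^i)$. Let $\sigma(s)$ be the sum of the divisors of $s$, so that $\sigma(s)\le s(1+\log s)$. By \eqref{eq.FL},
\[
n\sum_j|a_j|\le\sum_{s\mid n}\sigma(s)\,|\chi(c^{n/s})|
\le d+3(1+\log n)\sum_{s\mid n,\ s>1}\sqrt{ns}\,d^{1/s}.
\]
In the last sum, the terms with $s\le8$ contribute $O(d^{3/4})$. There are at most $2\sqrt n$ other terms, and they contribute $O(n^{3/2}d^{1/9})=O(d^{31/36})$. The right side is therefore $O(d)$.
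\end{proof}

\begin{lm}\label{lem.transp}
In any representation $U$ of $\Sym_n$, we have $\|\spc(x\tau)-\spc(x)\|=O(r(\tau))$ for every $x\in\Sym_n$ and every transposition $\tau$.
\end{lm}

\begin{proof}
Exchanging $x$ and $x\tau$ if necessary, we may assume that $\tau$ joins two cycles of $x$, of lengths $a\ge b$. Let $x'$ be the product of the other cycles. Decompose $U$ under $\Sym_{a+b}\times\langle x'\rangle$. On each irreducible summand $x'$ is a scalar, so by \eqref{eq.norm} we may assume that $n=a+b$ and that $U$ is irreducible, of dimension $d$. The case $d=1$ is clear. If $d>1$, then $r(\tau)\ge\max(1,d/n)$, because $n-1$ transpositions generate $\Sym_n$. Lemma \ref{lem.cycle} bounds $\|\spc(x\tau)\|$, and it remains to show that $\|\spc(x)\|=O(1+d/n)$.

Write $U$ as a sum of irreducible representations $U'\otimes U''$ of $\Sym_a\times\Sym_b$. By Lemma \ref{lem.cycle} and \eqref{eq.norm}, those with $\dim U'>1$ contribute $O(d/a)=O(d/n)$. Those with $\dim U'=1<\dim U''$ contribute $O(\dim U^{\Alt_a}/b)$. By Pieri's rule there are at most four summands of dimension one.

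Finally, choose $k=\lfloor(n-3)/b\rfloor$ disjoint $b$-element subsets of $\{1,\dots,n\}$, and let $U_1,\dots,U_k$ be the fixed spaces of the alternating groups of their complements. A vector in $U_i\cap\sum_{j<i}U_j$ is fixed by the alternating groups of two sets that cover $\{1,\dots,n\}$ and share at least three points. These groups generate $\Alt_n$, so the vector is zero. Thus $\dim U^{\Alt_a}\le d/\max(k,1)=O(bd/n)$.
\end{proof}

Let $U_\lambda$ be the irreducible representation of $\Sym_n$ with diagram $\lambda$. Let $q(\lambda)$ be the proportion of its standard tableaux in which $n$ lies outside the first row. We call $U_\lambda$ \emph{thin} if $n\ge10$ and $0<q(\lambda)\le1/36$. The transposed diagram $\lambda'$ satisfies $q(\lambda)+q(\lambda')\ge1$. So a thin $U_\lambda$ has $\lambda\ne\lambda'$ and is irreducible on $\Alt_n$.

\begin{df}
A \emph{thin model} is a group $\Sigma=\prod_j\Sym_{n_j}\wr\Sym_{\ell_j}$ with its natural action on $W=\bigotimes_jU_{\lambda_j}^{\otimes\ell_j}$, where every $U_{\lambda_j}$ is thin. The group $\Sigma$ also permutes the disjoint union $\Omega$ of the sets of letters $\Omega_i$, one for each tensor factor. A \emph{transposition} in $\Sigma$ exchanges two letters of the same $\Omega_i$. For $\omega\in\Omega$, let $q_\omega$ be the value of $q$ for its tensor factor, and put $q(A)=\sum_{\omega\in A}q_\omega$ for $A\subset\Omega$.
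\end{df}

\begin{lm}\label{lem.wreath}
In a thin model, $\|\spc(x\tau)-\spc(x)\|=O(r(\tau))$ for every $x\in\Sigma$ and every transposition $\tau$.
\end{lm}

\begin{proof}
Suppose that $\tau$ acts on $\Omega_1$, and that the $x$-orbit of this tensor factor $U$ has length $\ell$. The factors outside the orbit multiply both spectra by the same spectrum, and multiply $r(\tau)$ by their dimension. So we may assume $W=U^{\otimes\ell}$. Put $y=x^\ell|_{\Omega_1}$, $P=\spc(y|_U)$ and $m=\dim U\ge2$. After identifying the factors suitably,
\[
x(v_1\otimes\dots\otimes v_\ell)=yv_\ell\otimes v_1\otimes\dots\otimes v_{\ell-1}.
\]
Choose an eigenbasis for $y$. Up to scalars, $x$ rotates the words of length $\ell$ in this basis. On an orbit of size $j$, its eigenvalues are the $j$th roots of the product of the eigenvalues along one period. The usual count of aperiodic necklaces gives
\[
\spc(x)=\sum_{j\mid\ell}[j]^*\Bigl(\frac1j\sum_{i\mid j}\mob(i)\,[i]_*P^{j/i}\Bigr).
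\]
The same formula holds for $x\tau$, with $P'=\spc(y\tau|_U)$ in place of $P$. We have $\|P^k-P'^k\|\le km^{k-1}\|P-P'\|$. Hence, by \eqref{eq.norm},
\[
\|\spc(x\tau)-\spc(x)\|\le\sum_{j\mid\ell}\sum_{i\mid j}m^{j/i-1}\|P-P'\|\le4m^{\ell-1}\|P-P'\|.
\]
Now use Lemma \ref{lem.transp} and $r(\tau)=m^{\ell-1}r(\tau|_U)$.
\end{proof}

For operators on a space of dimension $d$, put $\tr=d^{-1}\Tr$ and $|x|_2=\tr(x^*x)^{1/2}$.

\begin{lm}\label{lem.mass}
In a thin model of dimension $d$, the following hold.
\begin{enumerate}
\item $q(\Omega_i)\ge1$ for every $i$.
\item A transposition $\tau$ that moves $\omega$ has $r(\tau)\le q_\omega d$.
\item Let $Q=1+\sum_{j=1}^k\zeta_jx_j$, with $k\le3$, $|\zeta_j|=1$ and $x_j\in\Sigma$. Let $A$ be the set of points moved by every $x_j$. If $\rk Q\le d/128$, then $q(A)\,d\le128\rk Q$.
\end{enumerate}
\end{lm}

\begin{proof}
For $\omega\in\Omega_i$, restrict the $i$th factor $U_\lambda$ to the stabilizer of $\omega$. Let $N_\omega$ act on this factor as the orthogonal projection onto the constituents obtained by removing a box outside the first row. Then $\tr N_\omega=q_\omega$, and $xN_\omega x^{-1}=N_{x\omega}$ for $x\in\Sigma$.

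Put $n=|\Omega_i|$ and $q=q(\lambda)$. By Schur's lemma $\sum_{\omega\in\Omega_i}N_\omega$ is the scalar $nq$. It dominates a nonzero projection, which proves (1). Multiplying by $N_\omega$ and using double transitivity gives $\tr(N_\omega N_{\omega'})=(nq^2-q)/(n-1)\le q^2$ for distinct points of $\Omega_i$. For points of different factors the trace is multiplicative. So in all cases
\begin{equation}\label{eq.orth}
\tr(N_\omega N_{\omega'})\le q_\omega q_{\omega'}\qquad(\omega\ne\omega').
\end{equation}

For (2), take $\tau=(n-1\ n)$ in Young's orthogonal form. On the span of the tableaux with $n$ in the first row, the Hermitian form $\langle\tau v,v\rangle$ is diagonal. Its entries are $1/(c_n-c_{n-1})>0$, where $c_j$ is the content of the box containing $j$. This span therefore meets the $(-1)$-eigenspace of $\tau$ trivially.

For (3), suppose $x\omega\ne\omega$. By \eqref{eq.orth} and the Cauchy--Schwarz inequality,
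\[
|\tr(xN_\omega)|=|\tr(N_\omega N_{x\omega}\cdot xN_\omega)|\le q_\omega^{3/2}\le q_\omega/6 .
\]
Put $N=\sum_{\omega\in A}N_\omega$ and $s=q(A)$. Then
\[
s/2\le|\tr(QN)|\le|Q|_2\,|N|_2\le4\sqrt{\rk Q/d}\,\sqrt{s+s^2}.
\]
So $s\le64(1+s)\rk Q/d$, and (3) follows.
\end{proof}

\subsection{Primitive groups}
A representation is \emph{primitive} if it is irreducible and not induced from a proper subgroup. We use the following theorem of Gluck and Magaard \cite[Prop.~2.22(i)]{GT12}. Let $K$ be a finite quasisimple group that is not $\Alt_n$ or $2.\Alt_n$ with $n\ge10$. Then $|\chi(y)|\le\frac{19}{20}\chi(1)$ for every nontrivial irreducible character $\chi$ and every noncentral $y\in K$.

For a unitary operator $x$, put
\[
\dist(x)=\min_{|\zeta|=1}|x-\zeta|_2=\sqrt{2-2|\tr x|}.
\]
For unitary $y$, the commutator $[x,y]=xyx^{-1}y^{-1}$ satisfies $|[x,y]-1|_2\le2\dist(x)$. Fix $\eta=10^{-5}$.

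\begin{lm}\label{lem.primitive}
Let $W$ be a primitive representation of a finite group $H$. Suppose that $x\in H$ has $\dist(x)\le\eta$, and that the quotient of $H$ by the normal closure of $x$ is Abelian. Then $W$ is the tensor product of a character with the pullback of a thin model along a homomorphism $H\to\Sigma$. Moreover, every $H$-orbit in $\Omega$ has at least ten points.
\end{lm}

\begin{proof}
We use induction on $\dim W$, and may assume $H\subset GL(W)$. If $x$ is scalar, then $H$ is nilpotent and hence monomial. So $\dim W=1$, and the empty model will do. Assume that $x$ is not scalar.

By Clifford's theorem, normal subgroups of $H$ act isotypically, and Abelian normal subgroups are scalar. Hence the Fitting subgroup $F$ has class at most two: otherwise the last but one nontrivial term of its lower central series would be Abelian and not central. A nonscalar element of $F$ is thus conjugate to a different scalar multiple of itself, and has trace zero. For $y\in F$, the element $[x,y]\in F$ has nonzero trace, so it is scalar. It equals $1$ because $\tr x\ne0$. Thus $x$ centralizes $F$.

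The generalized Fitting subgroup contains its centralizer \cite[\S31]{Asc00}, and its center is scalar. So $x$ fails to centralize some component $K$ of $H$. If $x$ normalizes $K$, then some $[x,y_1]$ with $y_1\in K$ is noncentral in $K$, since $K$ is perfect. Otherwise $xKx^{-1}$ commutes with $K$, and $[[x,y_1],y_2]=[y_1^{-1},y_2]$ for $y_1,y_2\in K$. In both cases $K$ has a noncentral element $y$ with $|y-1|_2\le4\eta$.

Let $E$ be the central product of the conjugates of $K$. It is normal, so $Z(K)$ is scalar and $W|_K$ is a multiple of one faithful irreducible representation $U$. By the theorem quoted above, $K$ is $\Alt_n$ or $2.\Alt_n$ with $n\ge10$. Choose a $3$-cycle that does not commute with the image of $y$, and let $z$ be the commutator of $y$ with a lift of it. Then $|z-1|_2\le8\eta$, and $z$ is a noncentral element of the preimage $L$ of a standard subgroup $\Alt_6$. The group $L$ is quasisimple, so each of its elements is a product of at most $|L|\le720$ conjugates of $z$. Hence all of $L$ lies within $5760\eta$ of $1$. It follows that $-1\notin L$, that $K=\Alt_n$, and that a $3$-cycle has normalized trace at least $1-\epsilon$ on $U$, where $\epsilon=1/72$.

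Let $U_\lambda$ contain $U$. The $3$-cycles form one class in $\Alt_n$, so the same bound holds on $U_\lambda$. The Jucys--Murphy element $J=\sum_{i<n}(i\ n)$ acts on each tableau vector by the content $c_n$. Expanding its square gives $\tr J^2\ge(1-\epsilon)(n-1)^2$. After transposing $\lambda$ if necessary, some box has content at least $(1-\epsilon)(n-1)$. There are then at most $\epsilon(n-1)$ boxes outside the first row, and their contents are at most $\epsilon(n-1)$ in absolute value. Thus $1-\epsilon\le1-q(\lambda)+q(\lambda)\epsilon^2$, and $q(\lambda)\le2\epsilon$. So $U_\lambda$ is thin, and it restricts to $U$.

Now $E=\Alt_n^\ell$. Since $H$ permutes the factors transitively and $\operatorname{Aut}\Alt_n=\Sym_n$, the representation $W|_E$ is a multiple of $U_\lambda^{\otimes\ell}$. The conjugation map $H\to\operatorname{Aut}E=\Sym_n\wr\Sym_\ell$ extends $U_\lambda^{\otimes\ell}$ to $H$, and its image is transitive on the $n\ell$ letters. So $W=U_\lambda^{\otimes\ell}\otimes W'$ with $W'=\Hom_E(U_\lambda^{\otimes\ell},W)$. The representation $W'$ is primitive because $W$ is, and $|\tr(x|_{W'})|\ge|\tr x|$. Apply the induction hypothesis to $W'$.
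\end{proof}

\subsection{Proof of the spectral bound}
Throughout, $H=\langle g,h\rangle$ and $d=\dim W$. Fix $\delta=10^{-11}$, so that $r(x)\le2\delta d$ implies $\dist(x)\le\eta$.

If $W$ is irreducible but not primitive, write $W=\bigoplus_{\omega\in\Omega}W_\omega$, where $H$ permutes transitively at least two \emph{blocks} $W_\omega$ of dimension $m$. A cycle of $x\in H$ of length $k$ through $\omega$ contributes $[k]^*\spc(x^k|_{W_\omega})$ to $\spc(x)$. This contribution has norm at most $m$.

\begin{prop}\label{prop.shift}
There is a constant $C_1$ such that $\|\spc(gh)-\spc(g)\|\le C_1r(h)$ for every finite pair.
\end{prop}

\begin{proof}
Suppose first that $W$ is primitive. If $r(h)\ge\delta d$, the trivial bound $2d$ suffices. Otherwise Lemma \ref{lem.primitive} applies with $x=h$, and gives $g=\zeta\tilde g$ and $h=\zeta'\tilde h$ with $\tilde g,\tilde h\in\Sigma$. By Lemma \ref{lem.mass}(3) with $Q=1-h$, the support $A$ of $\tilde h$ has $q(A)d\le128r(h)<d/2$. By part (1) of that lemma, $\tilde h$ preserves every $\Omega_i$. By part (2), it is a product of transpositions $\tau_j$ with $\sum r(\tau_j)\le128r(h)$. In particular $h$ and $\tilde h$ fix a common nonzero vector, so $\zeta'=1$. Applying Lemma \ref{lem.wreath} to each $\tau_j$ gives the bound, with a constant $C_1$ that we may take to be at least $4$.

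We obtain the general case, with the same constant, by induction on $d$. The inequality is preserved by direct sums, so let $W$ be irreducible and imprimitive. Suppose that $h$ moves $k>0$ blocks. Then $r(h)\ge km/2$. By transitivity, every cycle of $g$ or of $gh$ on $\Omega$ contains one of these blocks. So the norm is at most $2km\le4r(h)$.

If $h$ fixes every block, then $g$ is a cycle of length $n=|\Omega|$. We have $(gh)^n=g^nh'$, where $h'$ is a product of the elements $g^{-j}hg^j$ with $0\le j<n$. Hence $r(h'|_{W_\omega})\le r(h)$. Apply the induction hypothesis to $g^n$ and $h'$ on $W_\omega$, and then apply $[n]^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.spectra}]
We may assume that $W$ is irreducible. Put $Q=1-g-h+gh$ and $\rho=\rk Q=r(g,h)$. We begin with two observations.

(a) It is enough to find $a,b$ in a finite group containing $H$ such that $ga$ and $hb$ commute and $r(a)+r(b)=O(\rho)$. Indeed, Proposition \ref{prop.shift} then gives $\|v(g,h)-v(ga,hb)\|=O(\rho)$, while simultaneous diagonalization gives $\|v(ga,hb)\|\le4r(ga,hb)=O(\rho)$.

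(b) Let $H$ act on a set with no orbit of size two. Let $B$ be the set of points moved by both $g$ and $h$, and put
\[
B_1=\{\omega\in B: gh\omega\ne\omega\},\qquad B_2=\{\omega\in B: g\omega\ne h\omega\}.
\]
Then $B\subset B_1\cup B_2\cup g^{-1}B_2$. For if $\omega\in B$ is in neither $B_1$ nor $B_2$, then $\omega'=g\omega=h\omega$ lies in $B$ and $g\omega'=\omega$. As $\{\omega,\omega'\}$ is not an orbit, $h\omega'\ne\omega$, so $\omega'\in B_2$.

\emph{The primitive case.} Since $\|v(g,h)\|\le4d$, we may assume $\rho<\delta d$. Taking adjoints shows that $(h-1)(g-1)$ also has rank $\rho$, so $r([g,h])\le2\rho$. Apply Lemma \ref{lem.primitive} with $x=[g,h]$. Lemma \ref{lem.mass}(3), applied to $Q$ and to $-g^{-1}Q$, bounds both $q(B_1)d$ and $q(B_2)d$ by $128\rho$. By (b),
\[
q(B)\,d\le384\rho<d.
\]
So $B$ contains no $\Omega_i$, and each $\Omega_i$ is preserved by $g$ or by $h$. For each $i$, choose one of the two that preserves $\Omega_i$, and delete the points of $B\cap\Omega_i$ from its cycles, making them fixed points. Each deletion is right multiplication by at most one transposition of $\Omega_i$. The resulting elements $ga$ and $hb$ have disjoint supports in $\Omega$, so they commute. By Lemma \ref{lem.mass}(2), $r(a)+r(b)\le384\rho$. Now use (a).

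\emph{The imprimitive case.} The block matrix $(Q_{ij})$ has at most four nonzero entries in each row and column. We can therefore color these entries greedily with $32$ colors, so that distinct entries $(i,j)$ and $(i',j')$ of one color have $Q_{ij'}=Q_{i'j}=0$. Each color forms a block diagonal submatrix. Hence
\begin{equation}\label{eq.blocks}
\sum_{i,j}\rk Q_{ij}\le32\rho .
\end{equation}
If $h$ fixes every block, the diagonal part of $Q$ is $1-h$, and (a) applies with $a=1$, $b=h^{-1}$. The case where $g$ fixes every block is symmetric. If there are two blocks and both $g$ and $h$ exchange them, the off-diagonal part of $Q$ is $-g-h$. Then (a) applies with $a=1$ and $hb=-g$.

In the remaining case $|\Omega|\ge3$, and both $g$ and $h$ act nontrivially on $\Omega$. No block is fixed by both. If $g$ fixes $\omega$, then $Q_{\omega\omega}=(1-g)|_{W_\omega}$, and likewise for $h$. The entry $Q_{\omega\omega}$ is invertible for $\omega\in B_1$, and $Q_{g\omega,\omega}$ is invertible for $\omega\in B_2$. So \eqref{eq.blocks} and (b) give
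\begin{equation}\label{eq.count}
m|B|+\sum_{g\omega=\omega}r(g|_{W_\omega})+\sum_{h\omega=\omega}r(h|_{W_\omega})=O(\rho).
\end{equation}

By transitivity, every nontrivial cycle of $g$ or $h$ meets $B$. We claim that every cycle $O$ of $gh$ meets $B\cup h^{-1}B$. Suppose not. If $h$ fixes some $\omega\in O$, then the next point $g\omega$ of $O$ is moved by $g$, so it too is fixed by $h$. Thus $O$ is a nontrivial cycle of $g$. If instead $h$ moves every $\omega\in O$, then $g$ fixes every $h\omega$, and $O$ is a nontrivial cycle of $h$. Either way $O$ meets $B$, a contradiction.

The nontrivial cycles of $g$ and $h$, together with all cycles of $gh$, therefore contribute at most $4m|B|$ to $\|v(g,h)\|$. The rest of $v(g,h)$ is
\[
\sum_{g\omega=\omega}\bigl(\spc(g|_{W_\omega})-m[0]\bigr)+\sum_{h\omega=\omega}\bigl(\spc(h|_{W_\omega})-m[0]\bigr)-m|B|\,[0].
\]
Both parts have norm $O(\rho)$ by \eqref{eq.count}.
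\end{proof}

\section{The group generated by the admissible weights}

Theorem \ref{thm.spectra} bounds the failure of a weight to be admissible. We now construct one weight $w$ for which $\partial w$ is large enough to absorb every such failure.

\subsection{A dominating weight}
Put $\phi(\alpha)=|1-\ee(\alpha)|$. Let $\bar\phi(\alpha)$ be the mean of $\phi(u\alpha)$ over $u\in\widehat\Z^\times$.

\begin{lm}\label{lem.slack}
Every finite pair satisfies $\partial\bar\phi(g,h)\ge r(g,h)/8$.
\end{lm}

\begin{proof}
Write $|x|_F^2=\Tr(x^*x)$ and $Q=(g-1)(h-1)$. We first prove
\begin{equation}\label{eq.tracenorm}
\partial\phi(g,h)\ge|Q|_F^2/8 .
\end{equation}
Take polar decompositions
\[
g^{-1}-1=T_1a,\qquad 1-h=T_2b,\qquad g^{-1}-h=Tc,
\]
with $T_1,T_2,T$ unitary and $a,b,c\ge0$. Choose $T_1$ and $T_2$ to be $\sqrt{-1}$ on the kernels of $a$ and $b$. On eigenvectors one checks that $T_1+T_1^*=-a$ and $T_2+T_2^*=b$. We have $\partial\phi(g,h)=\Tr a+\Tr b-\Tr c=s_1+s_2$, where
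\[
s_1=\Tr a-\operatorname{Re}\Tr(T^*T_1a),\qquad s_2=\Tr b-\operatorname{Re}\Tr(T^*T_2b).
\]
Since $T_1$ commutes with $a$, both $a^{1/2}(T-T_1)$ and $a^{1/2}(T-T_1)^*$ have squared norm $2s_1$. The same holds for $T_2$, $b$ and $s_2$. Hence, with $Y=T+T^*$,
\[
|a^{1/2}(Y+a)|_F\le2\sqrt{2s_1},\qquad|(Y-b)b^{1/2}|_F\le2\sqrt{2s_2}.
\]
As $a,b\le2$, subtraction gives $|a^{1/2}(a+b)b^{1/2}|_F^2\le32(s_1+s_2)$. Let $x_i$ and $y_j$ be orthonormal eigenbases of $a$ and $b$, with eigenvalues $a_i$ and $b_j$. The left side equals
\[
\sum_{i,j}a_ib_j(a_i+b_j)^2|\langle x_i,y_j\rangle|^2\ge4|ab|_F^2=4|Q|_F^2 .
\]
This proves \eqref{eq.tracenorm}.

Let $N$ be the exponent of $H=\langle g,h\rangle$. Apply \eqref{eq.tracenorm} to the sum of the $\varphi(N)$ Galois conjugates $W^u$, $u\in(\Z/N)^\times$. The left side becomes $\varphi(N)\,\partial\bar\phi(g,h)$. This representation has rational character, and $Q^*Q$ comes from $\Z[H]$, so its characteristic polynomial has integer coefficients. Its $\varphi(N)r(g,h)$ nonzero eigenvalues are positive and have product at least $1$. By the inequality of arithmetic and geometric means, their sum is at least $\varphi(N)r(g,h)$.
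\end{proof}

The function $\bar\phi$ is not a weight, since it fails the integrality condition. The next lemma lets us repair this.

\begin{lm}\label{lem.approx}
For every $\epsilon>0$ there is a function $w_1\colon\Q/\Z\to\Q$ with bounded denominators such that $D(\bar\phi-w_1)<\epsilon$.
\end{lm}

\begin{proof}
For a Lipschitz function $\xi$ on $\R/\Z$, comparing Riemann sums with the integral gives $D(\xi)\le\int|\xi'|$. The Fej\'er means of $\phi'$ converge to it in $L^1$. So $\phi$ is a limit, for the seminorm $D$, of rational combinations of the functions $\cos2\pi k\alpha$.

Averaging over $\widehat\Z^\times$ does not increase $D$. It turns $\cos2\pi k\alpha$ into $\theta(k\alpha)$, where $\theta(\alpha)=\mob(n)/\varphi(n)$ for $\alpha$ of order $n$. Substituting $k\alpha$ for $\alpha$ multiplies $D$ by at most $k$. It therefore suffices to approximate $\theta$.

For a prime $p$ and $0<j<p$, let $\theta_{p,j}(\alpha)$ be $1$ if the $p$-primary part of $\alpha$ is $0$, be $-1$ if that part is $j/p$, and be $0$ otherwise. Let $\theta_p$ be the mean of the $\theta_{p,j}$ over $j$. Then $\theta=\prod_p\theta_p$. Put
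\[
\theta^{(M)}=\frac1M\sum_{j=1}^M\ \prod_{p\le M}\theta_p\prod_{p>M}\theta_{p,j}.
\]
This function has bounded denominators. Both $\theta$ and $\theta^{(M)}$ sum to zero on every coset of prime size, hence on every coset with more than one point. They agree at $\alpha$ unless a prime $p>M$ divides the order of $\alpha$. In that case at most one $j$ contributes, and both values are at most $1/M$ in absolute value. So $D(\theta-\theta^{(M)})\le2/M$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm.main}
There is an admissible weight $w\colon\Q/\Z\to\Z$ such that, for every weight $f$, the following are equivalent.
\begin{enumerate}
\item $f$ is a difference of two admissible weights.
\item $D(f)<\infty$.
\item $f+mw$ is admissible for some integer $m\ge0$.
\end{enumerate}
Every integer $m\ge D(f)$ works in (3), and every $m$ that works satisfies
\[
D(f)\le f(1/2)+2m\,w(1/2).
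\]
In particular, for $m\ge D(f)$, every vector bundle $V$ on every stack defines an inertial pair
\[
(\cR_0+R^{f+mw}V,\ \cS_0+S^{f+mw}V),
\]
and hence associative inertial products with a Chern character homomorphism.
\end{thm}

\begin{proof}
Let $C$ be the constant of Theorem \ref{thm.spectra}. Choose $w_1$ by Lemma \ref{lem.approx} with $\epsilon=1/(16C)$. Subtracting a constant, we may assume $w_1(0)=0$. By Lemma \ref{lem.slack}, inequality \eqref{eq.dual} and Theorem \ref{thm.spectra},
\[
\partial w_1(g,h)\ge\frac{r(g,h)}8-\frac{\|v(g,h)\|}{16C}\ge\frac{\|v(g,h)\|}{16C}.
\]
Let $w=Mw_1$, where the integer $M\ge16C$ clears the denominators. Then $w$ is a weight, and $\partial w(g,h)\ge\|v(g,h)\|$ for every finite pair. If $m\ge D(f)$, then \eqref{eq.dual} gives
\[
\partial(f+mw)(g,h)\ge(m-D(f))\,\|v(g,h)\|\ge0 .
\]
Thus (2) implies (3). Clearly (3) implies (1), and (1) implies (2) by Proposition \ref{prop.nec}. That proposition also gives the stated inequality, since $D(f)\le D(f+mw)+mD(w)$. The last assertion is Proposition \ref{prop.constr}.
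\end{proof}

With Theorem \ref{thm.rules}, this identifies the group generated by all inertial rules: it is the group of triples of weights of finite discrepancy. A description by a list is impossible, in the following sense.

\begin{crl}\label{cor.nolist}
Let $\mathcal F$ be a countable set of weights. Some admissible weight is not an integer combination of the functions $f(u\alpha)$ with $f\in\mathcal F$ and $u\in\widehat\Z^\times$.
\end{crl}

\begin{proof}
Let $\mathcal E$ be the set of functions $\xi\colon\Q/\Z\to\{0,\pm1\}$ that are supported on the $2$-primary subgroup and satisfy $\xi(0)=0$ and $\xi(\alpha+1/2)=-\xi(\alpha)$. Such a function sums to zero on cosets of even size, and a coset of odd size meets its support at most once. So $D(\xi)\le1$, and $w+\xi$ is admissible.

The set $\mathcal E$ is a product of three-element sets, and we give it the uniform product measure. The restriction of $\xi$ to the subgroup of order $2^j$ takes $3^{2^{j-1}-1}$ equally likely values. For fixed $f_1,\dots,f_k\in\mathcal F$ and fixed integers $n_i$, the sums $\sum n_if_i(u_i\alpha)$ have at most $2^{jk}$ restrictions to that subgroup. Letting $j\to\infty$, we see that $w+\xi$ is such a sum only on a null set. There are countably many choices of the $f_i$ and $n_i$, so almost every $w+\xi$ has the required property.
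\end{proof}

\subsection{An example with $B\bmu_N$}
Let $N\ge2$, and let $V=t$ be the defining character of $\bmu_N$. The sectors are indexed by $\alpha\in\frac1N\Z/\Z$. Each has Chow ring $\Z[c]/(Nc)$, where $c=c_1(t)$. An admissible weight $f$ gives the product
\[
\mathbf 1_\alpha\star\mathbf 1_\beta=c^{\,f(\alpha)+f(\beta)-f(\alpha+\beta)}\,\mathbf 1_{\alpha+\beta}.
\]
The product determines the exponents, and these determine $f$ on $\frac1N\Z/\Z$.

Any function on $\frac1N\Z/\Z$ that vanishes at $0$ and is additive modulo $\Z$ extends to a weight of finite discrepancy. One can take an integer multiple of $\{\alpha\}$ plus a finitely supported integer-valued function. By Theorem \ref{thm.main}, the restrictions of admissible weights therefore generate this whole lattice, of rank $N-1$.

By contrast, apply the two constructions of \cite{EJK16} to any representations of $\bmu_N$ and add the results. The coefficient of $t$ in $\cS$ is always $a\{\alpha\}+b\{-\alpha\}$, so its values at $1/N,\dots,(N-1)/N$ form an arithmetic progression. For $N=5$, the admissible weight $\{2\alpha\}$, with values $\frac25,\frac45,\frac15,\frac35$, already gives a product outside that family.

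\end{document}
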